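\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\gk{\kappa}
\newcommand\gl{\lambda}
\newcommand\gw{\omega}
\newcommand\cX{\mathcal X}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}
\newcommand\cat{{}^\frown}
\newcommand\res{{\restriction}}
\newcommand\nothing{\varnothing}
\newcommand\tri{\vartriangleleft}
\newcommand\cf{\operatorname{cf}}
\newcommand\dom{\operatorname{dom}}
\newcommand\len{\operatorname{len}}
\newcommand\Fn{\operatorname{Fn}}
\newcommand\tp{\operatorname{tp}}
\newcommand\col{\operatorname{col}}
\newcommand\germ{\operatorname{germ}}
\newcommand\val{\operatorname{val}}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{quest}{Question}

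\begin{document}

\title{Hidden Extenders, and the Singular Cardinal\\ Hypothesis at Cofinality $\gw_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gitik and Mitchell proved that a strong limit cardinal $\gk$ of cofinality
$\gw_1$ with $2^\gk\ge\gl$ requires $o(\gk)\ge\gl$. They asked where the exact
strength lies between this and Woodin's upper bound $o(\gk)=\gl+\gw_1$. We show
that for $\gl>\gk^{+\gw}$ one extender of length $\gl$, that is,
$o(\gk)=\gl+1$, is enough to force such a cardinal. We also raise the lower
bound to $\gl+1$, unless there is a club of $\alpha<\gk$ with a weakly
inaccessible cardinal in $(\alpha,2^\alpha]$. The two bounds meet in the
following result:
\begin{unnumthm}
The following are equiconsistent.
\begin{enumerate}
\item There is a $\gk$ with $o(\gk)=\gk^{+\gw_1+2}+1$.
\item There is a strong limit cardinal $\gk$ of cofinality $\gw_1$ with
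$2^\gk=\gk^{+\gw_1+2}$, such that for stationarily many $\alpha<\gk$ there is
no weakly inaccessible cardinal in $(\alpha,2^\alpha]$.
\end{enumerate}
\end{unnumthm}
\end{abstract}

Let $\gk$ be a singular strong limit cardinal. We call $\gl>\gk^+$
\emph{suitable} if it is regular and is not, in the core model $K$, the
successor of a cardinal of cofinality at most $\gk$. Whenever $K$ is mentioned
we assume that no inner model with a strong cardinal has a sharp. Gitik and
Mitchell \cite[Theorem~3.1]{GM} proved that if $2^\gk\ge\gl$ for a suitable
$\gl$, then in $K$:
\begin{enumerate}
\item if $\cf(\gk)>\gw_1$ then $o(\gk)\ge\gl+\cf(\gk)$;
\item if $\cf(\gk)=\gw_1$ then $o(\gk)\ge\gl$;
\item if $\cf(\gk)=\gw$ then $o(\gk)\ge\gl$, or else for each $n$ unboundedly
many $\alpha<\gk$ have $o(\alpha)\ge\alpha^{+n}$.
\end{enumerate}
Clause (1) is sharp by constructions of Woodin (see \cite{Cu}) and Segal
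\cite{Se}. Both alternatives of clause (3) occur \cite{GMa,Gblow}. For
cofinality $\gw_1$, Woodin's construction needs $o(\gk)=\gl+\gw_1$, and the
later constructions of \cite{Me2,Gunc} also use uncountably many extenders.
Theorem~3.22 of \cite{GM} shows that $\gl+\gw_1$ is necessary if for some $n$
only boundedly many $\alpha<\gk$ have $o(\alpha)\ge\alpha^{+n}$. This settles
the strength of finite gaps. The general case was left as Question~3 of
\cite{GM}.

Our main result is that the situation changes as soon as $\gl$ passes
$\gk^{+\gw}$.

\begin{mainthm}\label{force}
Assume GCH. Let $\langle\rho_i:i<\gw_1\rangle$ be a nondecreasing sequence of
cardinals $\ge\gk$ with supremum $\nu$. Let $\gl$ be a regular cardinal such
that $\rho_i^{+\gw+1}<\gl$ for all $i$ and $\tau^\nu<\gl$ for all $\tau<\gl$.
Suppose that $j\colon V\to M$ is elementary with critical point $\gk$, and that
${}^\gk M\subseteq M$, $H_\gl\subseteq M$ and $\gl<j(\gk)$. Then there is a
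generic extension in which
\begin{enumerate}
\item $\gk$ is a strong limit cardinal of cofinality $\gw_1$ and $2^\gk=\gl$;
\item $\gl$ and all regular cardinals in $[\gk^+,\nu^+]$ remain regular;
\item if $V$ has no inaccessible cardinal in $(\gk,\gl]$, then for a club of
$\alpha<\gk$ there is no weakly inaccessible cardinal in $(\alpha,2^\alpha]$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{sharp}
Suppose that $V=K$, that $\gl>\gk^{+\gw}$ is suitable, and that $o(\gk)=\gl+1$.
Then in a generic extension $\gk$ is a strong limit cardinal of cofinality
$\gw_1$ and $2^\gk=\gl>\gk^+$. If $\gl=\nu^{++}$ with $\cf(\nu)=\gw_1$, then all
cardinals in $[\gk,\gl]$ can be preserved.
\end{maincor}

So for no suitable $\gl>\gk^{+\gw}$ can clause (2) be strengthened to
$\gl+\gw_1$, or even to $\gl+2$. The remaining step can be taken, at the price
of a second alternative:

\begin{mainthm}\label{lower}
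Suppose that $\gk$ is a strong limit cardinal of cofinality $\gw_1$, and that
$\gl$ is suitable with $\gk^{+\gw}<\gl\le2^\gk$. Then either $o(\gk)\ge\gl+1$
in $K$, or there is a club of $\alpha<\gk$ such that $(\alpha,2^\alpha]$
contains a weakly inaccessible cardinal.
\end{mainthm}

These results give the equiconsistency stated in the abstract. In particular,
$\cf(\gk)=\gw_1$ and $2^\gk=\gk^{+\gw_1+2}$, for a strong limit $\gk$, is
strictly weaker than Woodin's hypothesis. Two points are not settled. We do not
know whether the second alternative of Theorem~\ref{lower} is needed, and
Theorem~\ref{force} does not claim to preserve the cardinals strictly between
$\nu^+$ and $\gl$.

In extender based Magidor forcing, the forcing used below the $i$th point of the
generic club reflects the forcing built from the first $i$ extenders. That
forcing must therefore lie in the ultrapower by the next extender, and with only
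one extender it does not. We add generic order preserving identifications
between the coordinates used at different levels. At each countable level we
then pass to a quotient which remembers only the eventual types of these
coordinates, and this quotient does lie in $M$. At the top level no quotient is
taken, and $\gl$ survives because the identifications have fixed points.

Hiding an extender by identifying coordinates of the same type is Gitik's idea
\cite{Ghid,Gblow}. Mitchell \cite{Mi} extended it to countable sequences of
indiscernibles in his work on the Chang model. Our treatment of the Cohen part
of a condition follows Merimovich \cite{Me1,Me2}, and the fixed points serve as
master conditions as in Baumgartner's forcing of a club with finite conditions.
The proof of Theorem~\ref{lower} rests on the analysis of indiscernibles in
\cite{GM}. Its last step adapts the proof of Theorem~3.23 there; see
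\cite{Ggap} for related bounds at cofinality $\gw$.

Section~1 introduces the objects from which the forcing is built. Section~2
constructs the quotients and proves the Prikry property. The theorems are proved
in section~3, and section~4 lists open problems.

\section{Introduction and Notation}

Until the end of subsection~3.1 we assume the hypotheses of
Theorem~\ref{force}, and we put $\rho_{\gw_1}=\nu$. Note that $\gl\ge\nu^{++}$.

Our forcing will consist of the nonempty open subsets of a topological space, so
that sets of measure one need not be carried along in the conditions. For an
open set $N$ we write $N^\perp$ for the complement of its closure; $N$ is
\emph{regular} if $N=N^{\perp\perp}$. We write $\Fn(J)$ for the set of partial
functions from $J$ to $V_\gk$ of size less than $\gk$.

\subsection{Frames}

Call a linear order \emph{saturated} if, whenever $A<B$ are subsets of size at
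most $\nu$ (possibly empty), some point lies strictly between them. By GCH there
is a saturated order $Q$ on $\nu^+$. Let $L$ be the sum of $\gl$ copies of $Q$,
with an extra point $m_\xi$ at the beginning of the $\xi$th copy whenever
$\cf(\xi)>\nu$. Then $L$ is saturated, $L\subseteq H_\gl$, and $L\in M$.

\begin{defin}
Let $\gamma<\delta\le\gw_1$. A \emph{tableau} on $(\gamma,\delta]$ is a sequence
$a=\langle a_i:\gamma<i\le\delta\rangle$ of injections $a_i\colon I_i\to L$ with
$I_i\in H_{\rho_i^+}$, such that for $i<k$ we have $I_i\subseteq I_k$, and $a_i$
and $a_k$ induce the same order on $I_i$. The members of $I_\delta$ are the
\emph{rows}, the maps $a_i$ are the \emph{columns}, and $a_\delta$ is the
\emph{top column}.

A \emph{frame} on $(\gamma,\delta]$ is a pair $F=(a,f)$, where $a$ is a tableau
and $f$ is a partial function from $I_\delta$ to $V_\gk$ of size at most $\gk$.
We put $\gamma_F=\gamma$.

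For tableaux on the same interval, $a'\le a$ \emph{via}
$e\colon I_\delta\to I'_\delta$ means that $e^{-1}[I'_i]=I_i$ and
$a'_i\circ e\res I_i=a_i$ for every $i$. We write $(a',f')\le(a,f)$ if in
addition $f\subseteq f'\circ e$.
\end{defin}

The names of the rows are immaterial. Any system as above with $|I_i|\le\rho_i$
becomes a frame after its rows are renamed, and any two renamings extend each
other. In constructions we may therefore treat the maps $e$ as inclusions.

Let $F=(a,f)$ be a frame on $(\gamma,\delta]$ and $\gamma<i<\delta$. We put
$F\res i=(a\res(\gamma,i],f\res I_i)$. For $g\in\Fn(I_i\cap\dom f)$ we let
$F[i,g]$ be the frame on $(i,\delta]$ which has tableau $a\res(i,\delta]$, and
whose function agrees with $g$ on $\dom g$ and with $f$ elsewhere. The
\emph{variants} of $F$ are $F$ itself and the frames $F[i,g]$. There are at most
$\gk$ of them, and a variant of a variant is a variant.

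\begin{lemma}\label{basic}
Let $F$ be a frame on $(\gamma,\delta]$ and $\gamma<i<\delta$.
\begin{enumerate}
\item Descending sequences of frames of length less than $\gk^+$ have lower
bounds. So do descending sequences of tableaux on $(\gamma,\delta]$ of length
less than $\rho_{\gamma+1}^+$.
\item If $G\le F\res i$ then there is $F'\le F$ with $F'\res i=G$.
\item If $G\le F[i,g]$ then there is $F'\le F$ with $F'[i,g]=G$.
\end{enumerate}
The equalities hold up to renaming of rows.
\end{lemma}

\begin{proof}
For (1), take unions. For (2), amalgamate the orders on the rows of $F$ and of
$G$ over $I_i$, and use the saturation of $L$ to extend each column above $i$ to
the new rows. For (3), take the columns of $F$ up to $i$ and those of $G$ above
$i$, and extend $f$ by the values which $G$ gives to rows outside $\dom f$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\mathcal D$ be a family of at most $\gk$ sets of frames, each closed under
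extension. Every frame $F$ has an extension $F^*$ such that, for each
$D\in\mathcal D$, every variant of $F^*$ which has an extension in $D$ belongs
to $D$.
\end{lemma}

\begin{proof}
Run through all pairs consisting of a set $D$ and a variant of $F$. Whenever the
corresponding variant of the current frame has an extension in $D$, use
lemma~\ref{basic}(3) to put it into $D$. Repeat the whole process $\gk$ times,
taking unions at limits, and let $F^*=(a^*,f^*)$ be the result. Any
$g\in\Fn(\dom f^*)$ has size less than $\gk$, so it was treated in one of the
rounds.
\end{proof}

\subsection{Stems}

A \emph{description} of level $\eta<\gw_1$ is a triple $z=(a,\sigma,y)$ with
\[y=(\gamma,\langle I_i:\gamma<i\le\eta\rangle,f,\vec\cU),\]
where $\gamma<\eta$, $a$ is an injection defined on $I_\eta$, and $f$ is a
function. For the present $\sigma$ and $\vec\cU$ are arbitrary. We put
$\gamma_z=\gamma$ and $p_z=(f\res I_{\gamma+1})\circ a^{-1}$. Similarly, for a
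frame $F=(a,f)$ on $(\gamma,\delta]$ we put
$p_F=(f\res I_{\gamma+1})\circ a_\delta^{-1}$.

\begin{defin}\label{entry}
Entries and stems are defined together, by recursion on rank. An \emph{entry}
from $\gamma_z$ to $\eta$ is a triple $(\eta,R,z)$, where $R$ is a function on a
set of descriptions of level $\eta$ and $z\in\dom R$, such that for every
$w\in\dom R$:
\begin{enumerate}
\item $R(w)$ is an $\gw_2$-complete filter on a set of pairs $(t,w')$, where
$w'\in\dom R$ and $t$ is a stem from $\gamma_w$ to $\gamma_{w'}$;
\item if $v\in\dom p_w$ then $p_t(p_{w'}(v))=p_w(v)$ for $R(w)$-almost all
$(t,w')$.
\end{enumerate}
A \emph{stem} is a finite sequence $s=\langle(\eta_l,R_l,z_l):l<n\rangle$ of
entries, each starting where the previous one ends. We put
$p_s=p_{z_0}\circ\dots\circ p_{z_{n-1}}$. The empty stem counts as a stem from
$\gamma$ to $\gamma$ for every $\gamma$, and $p_\nothing$ is the identity.
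\end{defin}

From now on entries and stems are taken from $V_\gk$, so those of $M$ lie in
$j(V_\gk)$. A set $T$ of stems is \emph{open} if, whenever
$s_0\cat(\eta,R,z)\cat s_1\in T$, we have
\[s_0\cat t\cat(\eta,R,z')\cat s_1\in T\quad\text{for $R(z)$-almost all }(t,z').\]
For example, if $\xi<\gk$ is a limit ordinal then the stems in $V_\xi$ from
$\beta$ to $\gamma$ form an open set.

\section{Hiding the Extender at\\ Countable Levels}

For $0<\delta\le\gw_1$ let $\cX_\delta$ be the set of \emph{positions}
$u=(s,F)$, where $F$ is a frame on some interval $(\gamma,\delta]$ and $s$ is a
stem ending at $\gamma$. The position \emph{starts} where $s$ starts. We write
$\gamma_u=\gamma_F$, $t\cat u=(t\cat s,F)$ and $p_u=p_s\circ p_F$.

By recursion on $\delta$ we define a topology on $\cX_\delta$. For
$\delta<\gw_1$ we also define a germ function $\germ_\delta$, a description
$\pi_\delta(F)$ of each frame, and a function $R_\delta\in M$ such that
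$(\delta,R_\delta,\pi_\delta(F))$ is an entry of $M$ from $\gamma_F$ to
$\delta$.

\subsection{The construction}

Assume that this has been done for all $i<\delta$. Let $u=(s,F)\in\cX_\delta$
with $F=(a,f)$. For $\gamma_F<i<\delta$ put
\begin{gather*}
x_i^F=(i,R_i,\pi_i(F\res i)),\qquad
g_i^F=\{(j(\iota),a_i(\iota)):\iota\in I_i\cap\dom f\},\\
F^i=j(F)[i,g_i^F],\qquad u^i=(s\cat x_i^F,F^i)\in j(\cX_\delta).
\end{gather*}
Let $\cU_i(F)$ be the ultrafilter of those
$A\subseteq V_\gk\times\Fn(I_i\cap\dom f)$ with $(x_i^F,g_i^F)\in j(A)$. It is
$\gk$-complete and depends only on $F\res i$.

\begin{defin}
A set $U\subseteq\cX_\delta$ is \emph{open} if for all $u=(s,F)\in U$:
\begin{itemize}
\item[(O1)] $(s,F')\in U$ for every $F'\le F$;
\item[(O2)] $\{t:(t,F)\in U\}$ is an open set of stems;
\item[(O3)] $u^i\in j(U)$ whenever $\gamma_F<i<\delta$. Equivalently,
$(s\cat x,F[i,g])\in U$ for $\cU_i(F)$-almost all $(x,g)$.
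\end{itemize}
\end{defin}

Thus (O1) corresponds to direct extension, and (O3) to choosing the $i$th point
of a Magidor sequence. The following facts are immediate. An intersection of
$\gw_1$ open sets is open. The positions with a given start form an open set.
The maps $u\mapsto t\cat u$ and $t\mapsto t\cat u$ are continuous. If $T$ is an
open set of stems ending at $\gamma$, and $U$ is an open set of positions
starting at $\gamma$, then $T\cat U$ is open.

\begin{lemma}\label{trace}
For $\xi\in L$ and $v\in V_\gk$, the set $\{u\in\cX_\delta:p_u(\xi)=v\}$ is
open.
\end{lemma}

\begin{proof}
(O1) is clear, and (O2) follows from definition~\ref{entry}(2). For (O3) let
$\xi=a_\delta(\iota)$. Then $p_{F^i}(j(\xi))=a_i(\iota)$, and
$p_{\pi_i(F\res i)}(a_i(\iota))=p_{F\res i}(a_i(\iota))=f(\iota)$ by the
definition of $\pi_i$ below. So $p_{u^i}(j(\xi))=p_s(f(\iota))=v$.
\end{proof}

Now let $\delta=\eta$ be countable. If $a$ is a tableau with a column at
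$i<\eta$, let $\col_i(a)$ be the function which assigns to each
$y\in H_{\rho_i^{++}}$ and each $J\subseteq I_i$ of size at most $\gk$ the
ultrafilter of those $A\subseteq V_\gk\times\Fn(J)$ such that
\[\bigl((i,R_i,(a_i,\germ_i(a),y)),\ \{(j(\iota),a_i(\iota)):\iota\in J\}\bigr)\in j(A).\]

If $\eta$ is a successor, put $\germ_\eta(a)=0$. If $\eta$ is a limit, fix an
increasing sequence $\langle i_n:n<\gw\rangle$ cofinal in $\eta$, and put
$B_n=(i_n,i_{n+1}]$. For a tableau $b$ on $B_n$, let $\tp_0(b)$ consist of the
domains of its columns, the order on its rows, and
$\langle\col_i(b):i\in B_n\rangle$. Let
\[\tp_{k+1}(b)=\bigl(\tp_k(b),\ \{(e,\tp_k(b')):b'\le b\text{ via }e\}\bigr).\]
Finally, let $\germ_\eta(a)$ be the sequence whose $k$th term is the class of
$\langle\tp_k(a\res B_n)\rangle_n$ modulo eventual equality. It depends only on
a final segment of the columns below $\eta$. The same is true of $\germ_i$, so
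$\col_i(b)$ makes sense for $i\in B_n$. By GCH,
$\tp_k(b)\in H_{\rho_\eta^{+k+4}}$, and hence
$\germ_\eta(a)\in H_{\rho_\eta^{+\gw+1}}$.

For a frame $F=(a,f)$ on $(\gamma,\eta]$, let $\vec\cU(F)$ be the family of all
ultrafilters $\cU_k(F)$ and $\cU_k(F[i,g])$, indexed by $k$ and by $(k,i,g)$.
Put
\[y(F)=(\gamma,\langle I_i:\gamma<i\le\eta\rangle,f,\vec\cU(F)),\qquad
\pi_\eta(F)=(a_\eta,\germ_\eta(a),y(F)).\]
Then $y(F)\in H_{\rho_\eta^{++}}$.

\begin{lemma}\label{cols}
If $F=(a,f)$ and $F'=(a',f)$ are frames on $(\gamma,\eta]$ with the same domains
$I_i$, and $\col_i(a)=\col_i(a')$ for $\gamma<i<\eta$, then $y(F)=y(F')$.
\end{lemma}

\begin{proof}
For each variant $G$ of $F$ we have
$\cU_k(G)=\col_k(a)(y(G\res k),I_k\cap\dom f)$. Apart from the domains and $f$,
the value $y(G\res k)$ involves only ultrafilters $\cU_i(G')$ with $i<k$ and
$G'$ a variant of $F$. So the ultrafilters agree, by induction on $k$.
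\end{proof}

Write $\pi(s,F)=(s,\pi_\eta(F))$, and give $X_\eta=\pi[\cX_\eta]$ the quotient
topology. A subset of $\cX_\eta$ is \emph{saturated} if it is a union of fibres
of $\pi$.

\begin{lemma}\label{inM}
$X_\eta\in M$. Moreover $M$ can define which of its subsets of $X_\eta$ are
open, and it computes their interiors correctly.
\end{lemma}

\begin{proof}
Let $Z$ be the range of $\pi_\eta$. Write $z'\le z$ if $z'=\pi_\eta(F')$ and
$z=\pi_\eta(F)$ for some $F'\le F$. Neither $\germ_\eta(a)$ nor $y(F)$ changes
if the top column is replaced by another injection into $L$ inducing the same
order. So whether $(a,\sigma,y)\in Z$ depends only on $\sigma$, $y$ and the
order induced by $a$. Likewise, whether $(a',\sigma',y')\le(a,\sigma,y)$ depends
only on these data for the two descriptions and on the map $(a')^{-1}\circ a$.
All of these data lie in $H_{\rho_\eta^{+\gw+1}}$, and every subset of that set
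belongs to $H_\gl\subseteq M$. Hence $Z$ and $\le$ are in $M$.

The ultrafilter $\cU_i(F)$ and the description $\pi_\eta(F[i,g])$ can be read
off from $\pi_\eta(F)$. Therefore (O1)--(O3) for $\pi^{-1}[W]$ amount to a
family, lying in $M$, of requirements of the form ``if $w\in W$ then $W$ belongs
to the filter $\mathcal F$'', each $\mathcal F$ living on a set of size at most
$\gk$. The interior of a set is obtained by repeatedly removing the points at
which some requirement fails, and this process is absolute.
\end{proof}

For $z\in Z$ let $R_\eta(z)$ be the filter, computed in $M$, of neighborhoods of
$(\nothing,z)$ in the open set of points of $X_\eta$ which start at $\gamma_z$.
It is $\gw_2$-complete. The sets in lemma~\ref{trace} are saturated and their
images are in $M$, so definition~\ref{entry}(2) holds. Thus $(\eta,R_\eta,z)$ is
an entry of $M$, and the recursion is complete.

\subsection{Slices and the main lemma}

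\begin{lemma}\label{commute}
Let $\gamma_F<i<k<\delta$.
\begin{enumerate}
\item If $F'\le F$ then $F'\res i\le F\res i$ and $(F')^i\le F^i$.
\item $F[i,g]\res k=(F\res k)[i,g]$ and $F[i,g]^k=F^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F'\le F$ via $e$. Since $e^{-1}[I_i']=I_i$, a row $r\in\dom j(f)$
is in $\dom g_i^F$ if and only if $j(e)(r)\in\dom g_i^{F'}$, and in that case
the two values agree. So $(F')^i\le F^i$ via $j(e)$. For (2), note that
$\dom j(g)=j[\dom g]\subseteq\dom g_k^F$.
\end{proof}

For $i<\gw_1$ define $\Phi_i(t,z)=t\cat(i,R_i,z)$.

\begin{lemma}\label{Phi}
In $M$, the map $\Phi_i$ is an injective, continuous and open map from $X_i$
into the space of stems.
\end{lemma}

\begin{proof}
Let $W$ be open and $(t,z)\in W$. The requirement for $\Phi_i[W]$ to be open
holds at the entries of $t$ by (O2). It holds at the last entry because
$\{(t',z'):(t\cat t',z')\in W\}$ is an open neighborhood of $(\nothing,z)$.

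Conversely, let $T$ be open and $\Phi_i(t,z)\in T$. Clearly $\Phi_i^{-1}[T]$
satisfies (O2). By the definition of $R_i(z)$ there is an open
$W\ni(\nothing,z)$ with $t\cat W\subseteq\Phi_i^{-1}[T]$. So (O1) and (O3) at
$(t,z)$ follow from the same requirements for $W$ at $(\nothing,z)$.
\end{proof}

Suppose that $Z\subseteq\cX_\delta$ satisfies (O2) and that $H$ is a frame of
$M$ on $(i,\delta]$. The \emph{slice} of $Z$ at $H$ is
\[Z/H=\{w\in\cX_i:(\Phi_i(\pi(w)),H)\in j(Z)\}.\]
By lemma~\ref{Phi} it is the preimage under $\pi$ of an open set lying in $M$.
Notice that $(s,F)^i\in j(Z)$ if and only if $(s,F\res i)\in Z/F^i$. If $Z$ also
satisfies (O1), then $H'\le H$ implies $Z/H\subseteq Z/H'$.

\begin{lemma}\label{ZJ}
Suppose that $Z\subseteq\cX_\delta$ satisfies (O1) and (O2), and let
$J\subseteq\delta$. Then
\[Z_J=\{u:u^k\in j(Z)\text{ for all }k\in J\text{ above }\gamma_u\}\]
is open. Consequently $Z\cap Z_\delta$ is open.
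\end{lemma}

\begin{proof}
Let $(s,F)\in Z_J$, so that $(s,F\res k)$ lies in the open set $Z/F^k$ for each
relevant $k$. Then (O1) follows from lemma~\ref{commute}(1), and (O2) from the
$\gw_2$-completeness of the filters. For (O3) at $i$, apply (O3) in $\cX_k$ for
each $k\in J$ above $i$. By lemma~\ref{commute}(2), almost all $(x,g)$ satisfy
$(s\cat x,F[i,g]\res k)\in Z/F[i,g]^k$ for all such $k$.
\end{proof}

The next lemma takes the place of the statement that $\pi$ is a projection of
forcing notions.

\begin{lemma}[Main Lemma]\label{main}
If $\eta<\gw_1$ and $N\subseteq\cX_\eta$ is open and saturated, then $N^\perp$
is saturated.
\end{lemma}

\begin{proof}
Put $U=N^\perp$, and suppose that $(s_0,F_0)\in U$ and
$\pi_\eta(F_1)=\pi_\eta(F_0)$. We find an open set $Z$ which contains
$(s_0,F_1)$ and is disjoint from $N$.

First suppose that $\eta=i+1$. A frame on $(i,\eta]$ is determined by its
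description. Let $Z$ consist of the $u\in U$ with $\gamma_u=i$, and the $u$ with
$\gamma_u<i$ and $u^i\in j(U)$. It is open by lemma~\ref{ZJ}, and it misses $N$
by (O3). It contains $(s_0,F_1)$, because either $F_0=F_1$, or
$\cU_i(F_0)=\cU_i(F_1)$ and $F_0[i,g]=F_1[i,g]$ for all $g$.

Now let $\eta$ be a limit. A \emph{twin} of a frame $G=(a,f)$ is a tableau $b$
on some $(\beta,\eta]$, with $\gamma_G\le\beta<\eta$, which has the same domains
above $\beta$, the same top column, and the same germ as $a$. For $i_n>\beta$
put
\[H_n(G,b)=j\bigl((b,f)\bigr)[i_n,g^G_{i_n}].\]
Let $Z$ be the set of $(s,G)$ such that, for some twin $b$ of $G$ and all large
$n$, we have $(s,G\res i_n)\in U/H_n(G,b)$. This condition says that
\begin{equation}\label{twin}
(s\cat x,(b,f)[i_n,g])\in U\quad\text{for $\cU_{i_n}(G)$-almost all }(x,g).
\end{equation}
Since $\cU_{i_n}(F_1)=\cU_{i_n}(F_0)$, the tableau of $F_0$ witnesses that
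$(s_0,F_1)\in Z$.

\emph{$Z$ is open.} Requirements (O2) and (O3) follow as in lemma~\ref{ZJ}, with
the same twin, since $H_n(G[i,g],b)=H_n(G,b)$ when $i<i_n$. For (O1), let $b$
witness that $(s,G)\in Z$, and let $G'=(a',f')\le G$ via $e$. As $a$ and $b$
have the same germ, there are $n_0$ and integers $k_n\to\infty$ such that
\[\tp_{k_n+1}(a\res B_n)=\tp_{k_n+1}(b\res B_n)\quad\text{for }n\ge n_0.\]
The tableau $a'\res B_n$ extends $a\res B_n$ via a restriction of $e$. So there
is $b'_n\le b\res B_n$, via the same map, with
$\tp_{k_n}(b'_n)=\tp_{k_n}(a'\res B_n)$. In particular $b'_n$ has the same
domains as $a'\res B_n$ and orders them in the same way. Hence the $b'_n$,
together with $a'_\eta$, form a tableau $b'$ on $(i_{n_0},\eta]$. It is a twin
of $G'$, and it extends $b\res(i_{n_0},\eta]$ via $e$. The proof of
lemma~\ref{commute}(1) gives $H_n(G',b')\le H_n(G,b)$ for $n>n_0$. So for large
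$n$,
\[(s,G'\res i_n)\in U/H_n(G,b)\subseteq U/H_n(G',b').\]

\emph{$Z$ misses $N$.} Suppose that $(s,G)\in Z\cap N$, with witness $b$. Take
$n$ so large that \eqref{twin} holds and
$\tp_0(a\res B_m)=\tp_0(b\res B_m)$ for all $m\ge n$. For almost all $(x,g)$ we
have both $(s\cat x,G[i_n,g])\in N$ and $(s\cat x,(b,f)[i_n,g])\in U$. By
lemma~\ref{cols} these two positions have the same image under $\pi$. This is
impossible, since $N$ is saturated.
\end{proof}

\begin{cor}\label{perp}
If $W\in M$ is an open subset of $X_\eta$, then
$(\pi^{-1}[W])^\perp=\pi^{-1}[W^\perp]$, where $W^\perp$ is computed in $M$.
\end{cor}

\begin{proof}
By the main lemma the left side is the preimage of the largest open set disjoint
from $W$. Now apply lemma~\ref{inM}.
\end{proof}

\subsection{The Prikry property}

\begin{lemma}\label{complete}
The intersection of fewer than $\gk$ neighborhoods of a position $(\nothing,F)$
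is a neighborhood of it.
\end{lemma}

\begin{proof}
Fix $\theta<\gk$. By recursion on rank, call an entry $(\eta,R,z)$ \emph{good}
if every filter $R(w)$ is $\theta^+$-complete and concentrates on pairs $(t,w')$
in which $t$ consists of good entries. Let $Y_\delta$ be the set of positions in
$\cX_\delta$ all of whose entries are good.

We show by induction on $\delta$ that $Y_\delta$ is open, and that the entries
$(\delta,R_\delta,z)$ are good in $M$ when $\delta<\gw_1$. For $Y_\delta$, (O1)
and (O2) are clear, and (O3) is the induction hypothesis. An intersection of
$\theta$ open subsets of $Y_\delta$ is open. As $Y_\delta$ is saturated and its
image is in $M$, the entries $(\delta,R_\delta,z)$ are good. The lemma follows,
since $(\nothing,F)\in Y_\delta$.
\end{proof}

\begin{lemma}\label{regular}
Every slice of a regular open set $N\subseteq\cX_\delta$ is regular.
\end{lemma}

\begin{proof}
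Let $T$ be an open set of fewer than $\gk$ stems ending at $i$, let $T_0$ be
dense in $T$, and suppose that $T_0\times\{H\}\subseteq N$. We claim that
$T\times\{H\}\subseteq N$. By lemma~\ref{complete} there is an open
$U\ni(\nothing,H)$ with $T_0\cat U\subseteq N$. The open set $T\cat U$ is then
contained in the closure of $N$, and hence in $N$.

Now let $N/H=\pi^{-1}[W]$, with $W\in M$ open. Apply the claim in $M$ to $j(N)$,
with $T=\Phi_i[W^{\perp\perp}]$ and $T_0=\Phi_i[W]$; lemma~\ref{Phi} shows that
this is legitimate. We get $W=W^{\perp\perp}$, so $N/H$ is regular by
corollary~\ref{perp}.
\end{proof}

\begin{lemma}\label{predense}
If $N\subseteq\cX_\delta$ is regular open and $u^i\in j(N)$ for some $i$, then
$u\in N$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. Let
$Z=N\cup\{u:\gamma_u<i\text{ and }u^i\in j(N)\}$. By (O3), $Z$ is contained in
the closure of $N$, so it is enough to show that $Z$ is open. By lemma~\ref{ZJ},
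it only remains to check that if $u=(s,F)$ and $u^i\in j(N)$, then $u^k\in j(N)$
for $i<k<\delta$.

For almost all $(x,g)$ we have $(s\cat x,F[i,g])\in N$. For these, (O3) and
lemma~\ref{commute}(2) give $(s\cat x,(F\res k)[i,g])\in N/F^k$. Thus
$(s,F\res k)^i\in j(N/F^k)$. The slice is regular, so by the induction
hypothesis it contains $(s,F\res k)$.
\end{proof}

\begin{lemma}\label{prikry}
If $N\subseteq\cX_\delta$ is regular open, then every frame $F$ has an extension
$F'$ with $(\nothing,F')\in N\cup N^\perp$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. Let $F_1\le F$ be given by lemma~\ref{absorb} for
the sets $\{G:(s,G)\in N\}$, where $s$ ranges over all stems. For
$\gamma_F<i<\delta$ the slice $N_i=N/F_1^i$ is regular. By the induction
hypothesis and lemma~\ref{basic}(1,2), there is $F_2\le F_1$ such that
$(\nothing,F_2\res i)\in N_i\cup N_i^\perp$ for every $i$. Put
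$u=(\nothing,F_2)$.

If $(\nothing,F_2\res i)\in N_i$ for some $i$, then $u^i\in j(N)$, and so
$u\in N$ by lemma~\ref{predense}. We may therefore assume that $u\notin N$ and
that $(\nothing,F_2\res i)\in N_i^\perp$ for all $i$.

Let $Z$ be the set of positions $(s,G)$ for which there is an open set $T\ni s$
of stems such that $(t,G')\notin N$ for all $t\in T$ and $G'\le G$. This set
satisfies (O1) and (O2), and it misses $N$. We have $u\in Z$ by the choice of
$F_1$.

Fix $i$, and write $N_i=\pi^{-1}[W]$. By corollary~\ref{perp} and
lemma~\ref{Phi}, $T=\Phi_i[W^\perp]$ is an open set of stems in $M$ containing
the stem of $u^i$. Suppose that $(t,H)\in j(N)$, where $t\in T$ and
$H\le F_2^i\le F_1^i$. Since $F_1^i$ is a variant of $j(F_1)$, elementarity
gives $(t,F_1^i)\in j(N)$. Then $t\in\Phi_i[W]$, which is absurd. So
$u^i\in j(Z)$.

Thus $u$ lies in $Z\cap Z_\delta$, which is open and misses $N$. Hence
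$u\in N^\perp$.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem~\ref{force}}

We force with the nonempty open sets of positions in $\cX_{\gw_1}$ which start
at $0$, ordered by inclusion. Let $\Gamma$ be the generic filter, and let
$\|\varphi\|$ be the regular open set which is the Boolean value of $\varphi$.
Lemmas~\ref{basic}(1), \ref{complete} and~\ref{prikry} show that, given fewer
than $\gk$ statements and a frame $F$ on $(0,\gw_1]$, there are $F'\le F$ and a
neighborhood of $(\nothing,F')$ which decides all of them.

\begin{lemma}\label{count}
Let $T$ be an open set of stems from $0$ to $\gamma$, and let $\chi<\gk$ be an
infinite cardinal with $|T|,\alpha\le\chi$. If a condition $U$ contains a
position $(s,F)$ with $s\in T$, then $U$ does not force that $(2^\chi)^+$
injects into $\mathcal P(\alpha)$.
\end{lemma}

\begin{proof}
Shrink $T$ so that $T\times\{F\}\subseteq U$. Let $\dot x_\zeta$, for
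$\zeta<(2^\chi)^+$, be names for subsets of $\alpha$. For $t\in T$ and
$\beta<\alpha$ let $N^t_{\zeta\beta}$ be the open set of positions $u$ starting
at $\gamma$ with $t\cat u\in\|\beta\in\dot x_\zeta\|$.

By the same three lemmas there are $F'\le F$ and an open $U'\ni(\nothing,F')$
such that $T\cat U'\subseteq U$, and such that for each $t,\zeta,\beta$ the set
$U'$ is either contained in the closure of $N^t_{\zeta\beta}$ or disjoint from
it. Choose $\zeta\ne\zeta'$ for which the same alternative holds for all $t$ and
$\beta$. Any member of $T\cat U'$ which lies in $\|\beta\in\dot x_\zeta\|$ is
then in the closure of $\|\beta\in\dot x_{\zeta'}\|$, and conversely. So
$T\cat U'$ forces $\dot x_\zeta=\dot x_{\zeta'}$.
\end{proof}

Every stem lies in an open set of size less than $\gk$. Hence it is forced that
$\gk$ does not inject into $\mathcal P(\alpha)$ for any $\alpha<\gk$. That is,
$\gk$ remains a strong limit cardinal.

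Let $O(\eta,R)$ be the open set of positions whose stem has an entry of the form
$(\eta,R,z)$. For $i<\gw_1$, let $\alpha_i$ be the supremum of the ranks of
those $R$ such that $O(\eta,R)\in\Gamma$ for some $\eta<i$. This sequence is
nondecreasing and continuous. Since $R_i\notin V_\gk$, (O3) shows that it is
cofinal in $\gk$.

Each $\alpha_i$ is less than $\gk$. Indeed, every condition contains a position
whose stem ends at some $\gamma\ge i$ and lies in some $V_\xi$, with $\xi<\gk$ a
limit. The positions which begin with a stem in $V_\xi$ from $0$ to $\gamma$
form an open set, and this set forces $\alpha_i\le\xi$.

For $\alpha<\gk$ let $\alpha^*$ be the least inaccessible cardinal of $V$ above
$\alpha$. Let $\psi_i$ be the statement that $\alpha_i^*$ does not inject into
$\mathcal P(\alpha_i)$.

\begin{lemma}\label{U0}
Some condition $U_0$ forces that there are no new reals. If there is no
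inaccessible cardinal in $(\gk,\gl]$, then $U_0$ can be chosen to force $\psi_i$
for every limit $i<\gw_1$ as well.
\end{lemma}

\begin{proof}
Let $U_0$ be an open neighborhood of some $(\nothing,F)$ which decides all these
statements. If $U_0$ forced that $\dot x$ is a new real, we could decide all of
the statements $n\in\dot x$ below $U_0$, a contradiction.

Suppose that $U_0$ forces $\neg\psi_i$, and work in $M$. Let $T$ be the image
under $\Phi_i$ of the set of points of $X_i$ starting at $0$. It is an open set
of stems of size $\gl$. The entries of these stems below level $i$ lie in
$V_\gk$. As $i$ is a limit, (O3) shows that for each $\xi<\gk$ the stems with
such an entry $(\eta,R,z)$, $R\notin V_\xi$, are dense in $T$. So the open set
$U$ of positions which begin with a member of $T$ forces $\alpha_i=\gk$.

Now $U\cap j(U_0)$ contains $(\nothing,F)^i$, and it forces that $\gk^*$ injects
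into $\mathcal P(\gk)$. But $\gk^*>(2^\gl)^+$ in $M$. This contradicts
lemma~\ref{count} in $M$.
\end{proof}

We take $U_0\in\Gamma$. Then $\gw_1$ is preserved and $\cf(\gk)=\gw_1$. Clause
(3) of the theorem holds on the club $\{\alpha_i:i\text{ a limit}\}$, because a
weakly inaccessible cardinal of $V[\Gamma]$ is inaccessible in $V$.

\begin{lemma}\label{cards}
The regular cardinals in $[\gk^+,\nu^+]$, and $\gl$, remain regular.
\end{lemma}

\begin{proof}
Let $\dot y_\zeta$, for $\zeta<\theta$, be names for ordinals, and let $U$ be a
condition. Let $D_\zeta$ be the dense open set
$\bigcup_\beta\|\dot y_\zeta=\beta\|$, and for $u\in D_\zeta$ let
$\val_\zeta(u)$ be the corresponding $\beta$. If $(t,G)$ and $(t,G')$ are in
$D_\zeta$, and $G$ and $G'$ have a common extension, then they have the same
value. In each of three cases we find an open set $O$ meeting $U$ on which the
maps $\val_\zeta$ take few values.

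\emph{Case 1: $\theta\le\gk$.} Take $(s,F)\in U$, and let $F^*\le F$ be given by
lemma~\ref{absorb} for the sets $\{G:(t,G)\in D_\zeta\}$. Let $O$ be the set of
$(t,G)$ such that $G$ extends a variant of $F^*$. It is open by
lemma~\ref{commute}, and it contains $(s,F^*)$. Each value of $\val_\zeta$ on
$O$ is taken at a pair consisting of a stem and a variant of $F^*$. So there are
at most $\gk$ values.

\smallskip
In the other two cases we use the following notation. If $b$ is a tableau on
$(\gamma,\gw_1]$, then $O_b$ is the open set of $(t,G)$ such that
$\gamma_G\ge\gamma$ and the tableau of $G$ extends $b\res(\gamma_G,\gw_1]$. If
$(s,(a,f))\in U$ and $b\le a$, then $O_b$ meets $U$.

\emph{Case 2: $\gk^+\le\theta\le\rho_i$ for some $i<\gw_1$.} Take
$(s,(a,f))\in U$ with $a$ on $(\gamma,\gw_1]$ and $\gamma\ge i$. We claim that
for each $\zeta$, every $b\le a$ has an extension $b'$ such that $\val_\zeta$
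takes at most $\gk^+$ values on $O_{b'}$.

Suppose not. By lemma~\ref{basic}(1,3) we can build a descending sequence
$\langle b_\xi:\xi<\gk^{++}\rangle$ and positions
$(t_\xi,G_\xi)\in O_{b_\xi}\cap D_\zeta$ with distinct values, such that the
tableau of $G_\xi$ is a final segment of $b_{\xi+1}$. Using the top columns,
regard the function of each $G_\xi$ as a partial function from $L$ to $V_\gk$.
By GCH and the $\Delta$-system lemma, two of the positions have the same stem
and compatible functions. The later tableau, with the union of the two
functions, is then a common extension. This contradiction proves the claim.

Applying the claim $\theta$ times, we get $b\le a$ such that the maps
$\val_\zeta$ together take at most $\theta$ values on $O_b$.

Every regular $\theta\le\nu$ falls under case 1 or case 2. So the regular
cardinals in $[\gk^+,\nu^+]$ remain regular.

\emph{Case 3: $\theta<\gl$, and the $\dot y_\zeta$ name ordinals below $\gl$.}
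Take $(s,(a,f))\in U$. Choose an elementary substructure $Y$ of a large $H_\chi$
which contains all of the objects mentioned, such that ${}^\nu Y\subseteq Y$ and
$Y\cap\gl=\xi<\gl$. This is possible since $\tau^\nu<\gl$ for $\tau<\gl$. Then
$\cf(\xi)>\nu$, and $Y\cap L$ is the set of points below $m_\xi$. Let $b$ be
obtained from $a$ by adding one row, with value $m_\xi$ in every column.

Suppose that $(t,G)\in O_b\cap D_\zeta$. As the columns of $G$ order the rows in
the same way, each row lies either below $m_\xi$ in all of its columns, or in
none of them. Let $G_0$ be the restriction of $G$ to the rows of the first kind.
Then $G_0\in Y$ and $G\le G_0$. By elementarity there is $G'\le G_0$ in $Y$ with
$(t,G')\in D_\zeta$. Putting the remaining rows of $G$ above those of $G'$ gives
a common extension of $G$ and $G'$. Hence
$\val_\zeta(t,G)=\val_\zeta(t,G')<\xi$. So $O_b$ forces that every
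$\dot y_\zeta$ is less than $\xi$, and $\gl$ remains regular.
\end{proof}

\begin{lemma}
In $V[\Gamma]$ we have $2^\gk\ge\gl$.
\end{lemma}

\begin{proof}
For $\xi\in L$ let $A_\xi$ be the open set of positions $(s,F)$ with
$\xi\in\dom p_F$. To any frame we can add a row which occurs in all columns,
belongs to the domain of the function, and has an arbitrarily large top value.
So $\Xi=\{\xi:A_\xi\in\Gamma\}$ is cofinal in $L$, and $|\Xi|=\gl$ by
lemma~\ref{cards}.

Let $C(\xi,i,v)$ be the set of positions $s\cat u$ such that $s$ is a stem from
$0$ to $i$ and $p_u(\xi)=v$. These sets are open by lemma~\ref{trace}, and for
fixed $\xi$ and $i$ they are pairwise disjoint. Define a partial function
$c_\xi\colon\gw_1\to V_\gk$ by letting $c_\xi(i)=v$ if $C(\xi,i,v)\in\Gamma$.

Suppose that $\xi\ne\xi'$, that $(s,F)\in A_\xi\cap A_{\xi'}$, and that
$i>\gamma_F$. Since the $i$th column is injective, $\cU_i(F)$-almost all $(x,g)$
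give distinct values $v$ and $v'$ to the two corresponding rows. For these,
$(s\cat x,F[i,g])\in C(\xi,i,v)\cap C(\xi',i,v')$. By density, the functions
$c_\xi$ for $\xi\in\Xi$ are distinct.
\end{proof}

Finally, collapse $2^\gk$ to $\gl$ with conditions of size less than $\gl$. This
adds no sequences of length less than $\gl$, and it completes the proof of
Theorem~\ref{force}.\qed

\begin{proof}[Proof of Corollary~\ref{sharp}]
As $o(\gk)>\gl$, some extender on $\gk$ has index above $\gl$. The ultrapower by
its restriction to $\gl$ gives an embedding $j$ as in Theorem~\ref{force}. Since
$\gl$ is suitable, $\gl\ge\gk^{+\gw+2}$, and we can apply the theorem with
$\rho_i=\gk$. If $\gl=\nu^{++}$ with $\cf(\nu)=\gw_1$, use instead an increasing
sequence of cardinals cofinal in $\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

Let $\gk$ and $\gl$ be as in Theorem~\ref{lower}. By \cite{GM} we have
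$o(\gk)\ge\gl$, so no extender of $K$ on a smaller cardinal has index above
$\gk$. Assume towards a contradiction that $o(\gk)=\gl$, and that
$S\subseteq\gk$ is a stationary set of order type $\gw_1$ such that for
$\alpha\in S$ there is no weakly inaccessible cardinal in $(\alpha,2^\alpha]$.

By the initial segment condition, the indices of the extenders on $\gk$ in the
sequence $\cE$ of $K$ form a cofinal subset $E$ of $\gl$. In \cite[\S1.1]{GM}
this sequence is enlarged by extenders which appear in ultrapowers. These fall
between consecutive members of $E$, so comparison with a member of $E$ in the
Mitchell order $\tri$ agrees with comparison of indices.

We recall what is needed from \cite{GM}. A \emph{precovering set} is an
$\gw_1$-closed elementary substructure $X$ of a large $H_\tau$ which has size
less than $\gk$ and is cofinal in $\gk$. It comes with a function $h^X$, which
is the restriction of a function in $K$, and with a set of \emph{indiscernibles}
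below $\gk$. Each indiscernible belongs to a \emph{principal} one, and those
belonging to a principal indiscernible $a$ form a bounded interval beginning at
$a$. Each principal indiscernible $a$ is an indiscernible for some $\mu\le\gk$.
If $\mu=\gk$ and $a$ is large enough, then $a$ is an indiscernible for an
extender $F_a\in K$ on $\gk$ \cite[2.6]{GM}. We write $h^X[x]$ for the set of
values of $h^X$ on finite sequences from $X\cap x$.

\begin{itemize}
\item[(a)] \cite[2.16]{GM} Every sufficiently large $x\in X\cap\gk$ either lies
in $h^X[x]$ or has one of the following forms, where $a,\eta\in X\cap x$ and
$\xi,\mu,\gamma\in h^X[x]$.
\begin{itemize}
\item $x=\beta^X(\xi,a,\mu)$, the indiscernible for $\xi$ belonging to
$(a,\mu)$. If $\mu=\gk$ then $\xi<\len(F_a)$.
\item $x=s^X(\gamma,\eta)$, the least principal indiscernible for $\cE_\gamma$
above $\eta$.
\item $x=a^X_\zeta(\gamma,\eta)$, the $\zeta$th accumulation point for $\gamma$
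above $\eta$, where $\zeta<\gw_1$.
\end{itemize}
\item[(b)] \cite[1.11, 2.13]{GM} Let $\ell^X(\beta,\eta)$ be the least principal
indiscernible above $\eta$ for an extender which is $\cE_\beta$ or
$\tri$-above it. Each $\beta\in X\cap E$ lies in $h^X[x]$ for all large
$x<\gk$. If such an $x$ is an accumulation point for some $\gamma$ with
$\beta\tri\gamma$, then $\ell^X(\beta,\eta)<x$ for all $\eta\in X\cap x$.
\item[(c)] \cite[2.2, 2.12, 2.15]{GM} For any two precovering sets, the
functions $\beta^X$, $s^X$, $a_\zeta^X$ and $\ell^X$ agree on common arguments,
provided that $a$ or $\eta$ is sufficiently large. Whether a cofinal
$\gw_1$-sequence eventually consists of principal indiscernibles for $\gk$, and
for which extenders, does not depend on the precovering set containing it.
\item[(d)] \cite[\S\S1.2--1.3]{GM} The partial map $\xi\mapsto\beta^X(\xi,a,\gk)$
is order preserving, and its range is an interval of $X$ which begins at $a$ and
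ends before the next principal indiscernible. If $\gk\le\xi\in X$, it is defined
at $\xi$ for all large $a$ with $\xi<\len(F_a)$. If such a $\xi$ is a successor
cardinal of $K$, then so is its image.
\end{itemize}
The last sentence of (d) holds because the map comes from an iteration embedding
of mice, each of which agrees with the collapse of $K\cap X$ below the index of
the extender concerned. We also use weak covering \cite{MS}: if $u>\gw_2$ is a
successor cardinal of $K$ then $\cf(u)\ge|u|$.

Functions on $S$ are compared modulo the nonstationary ideal. For $\beta\in E$
put $\ell_\beta(\alpha)=\ell^X(\beta,\alpha)$, or $\gk$ if this is undefined,
where $X$ contains $\beta$ and $S$. By (c), this does not depend on $X$ for
large $\alpha$. By (c) and the regularity of $\gl$, there is also $\beta_0\in E$
such that, in every $X$, all large $\alpha\in S$ which are principal
indiscernibles for $\gk$ have $F_\alpha\tri\cE_{\beta_0}$. From now on $\beta$
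ranges over $E\setminus\beta_0$.

\begin{lemma}\label{few}
Let $T\subseteq S$ be stationary. There is no family of $\gl$ functions below
$\ell_\beta$ on $T$ such that any two of them agree only on a nonstationary set.
\end{lemma}

\begin{proof}
Let $d$ be a member of such a family, and let $X$ contain $d$, $\beta$ and $S$.
By Fodor's theorem we may discard those $\alpha\in T$ for which an indiscernible
$\ge\alpha$ belongs to a principal indiscernible below $\alpha$. For the
remaining large $\alpha$, apply (a) repeatedly to write $d(\alpha)$ as a finite
term in the functions $h^X$, $\beta^X$, $s^X$ and $a^X_\zeta$, whose leaves are
ordinals $\le\alpha$. If an argument $\eta$ is less than $\alpha$, replace it by
$\alpha$, changing $\zeta$ if necessary. Then all arguments $a$ and $\eta$ are
at least $\alpha$.

All values of $h^X$ used in the term are at most $\beta$. This is clear for
those which are at most $\gk$, and so for those concerning extenders on smaller
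cardinals. Every principal indiscernible $a$ for $\gk$ with
$\alpha\le a<\ell_\beta(\alpha)$ has $F_a\tri\cE_\beta$. This bounds the
argument $\xi$ of $\beta^X$ and the argument $\gamma$ of $s^X$. The argument
$\gamma$ of $a_\zeta^X$ is bounded by (b). So $h^X$ can be replaced by a
function $h\colon\gk^{<\gw}\to\beta+1$ in $K$.

By Fodor's theorem there is a stationary $T'\subseteq T$ on which the leaves
other than $\alpha$ are bounded below $\gk$. Let the \emph{code} of $d$ consist
of $T'$, $h$, and the sequence of terms for $\alpha\in T'$. Since $\gk$ is a
strong limit and $\gl$ is suitable, there are fewer than $\gl$ codes. By (c) and
induction on the terms, two functions with the same code agree on a final
segment of $T'$. This is a contradiction.
\end{proof}

The subsets $A$ of $\gk$ give $2^\gk$ eventually different functions
$\alpha\mapsto A\cap\alpha$. So lemma~\ref{few} implies that
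$\ell_\beta(\alpha)<2^\alpha$ for almost all $\alpha\in S$. The functions
$\ell_\beta$ are nondecreasing in $\beta$. Moreover $\ell_\beta<\ell_{\beta'}$
whenever $\beta'$ is above the indices of all the extenders
$F_{\ell_\beta(\alpha)}$. Since $\gl>2^{\gw_1}$ is regular, the sequence of the
$\ell_\beta$ has an exact upper bound $b$ \cite[Lemma~24.10]{Je}. For almost all
$\alpha$ we have $\alpha<b(\alpha)\le2^\alpha$.

For almost all $\alpha$ the ordinal $b(\alpha)$ is regular. Otherwise there is a
stationary $T$ on which $\cf(b(\alpha))<b(\alpha)$. The function
$\alpha\mapsto\cf(b(\alpha))$ is then below some $\ell_\beta$ on $T$, while its
product over $T$ has true cofinality $\gl$. This contradicts lemma~\ref{few}.

By the choice of $S$, it follows that $b(\alpha)=\tau_\alpha^+$ for some
cardinal $\tau_\alpha$, for almost all $\alpha$. Let $\theta_1=\gk^+$, and let
$\theta_2$ be the successor in $K$ of $(\gk^{++})^V$. Both are successor
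cardinals of $K$, and $\cf(\theta_2)\ge\gk^{++}$ by weak covering. Choose
$\beta<\beta'$ with $\beta>\gk^{+\gw}$, and a stationary $T\subseteq S$, such
that
\[\tau_\alpha<\ell_\beta(\alpha)<\ell_{\beta'}(\alpha)<\tau_\alpha^+
\quad\text{for }\alpha\in T.\]
For $\gk\le\xi\le\theta_2$ put $u_\xi(\alpha)=\beta^X(\xi,\ell_\beta(\alpha),\gk)$.
By (c) and (d), for large $\alpha\in T$ this is defined and does not depend on
the choice of $X\ni\xi$.

Let $\theta$ be $\theta_1$ or $\theta_2$. The sequence
$\langle u_\xi:\gk\le\xi<\theta\rangle$ is increasing, and we claim that it is
cofinal in $\prod_{\alpha\in T}u_\theta(\alpha)$. Given $d$ in this product, we
may assume that $d\ge\ell_\beta$. In a precovering set containing $d$, the
ordinal $d(\alpha)$ is, for large $\alpha$, the indiscernible for some
$\xi_\alpha<\theta$. Then $d<u_\xi$, where
$\xi=\sup_\alpha(\xi_\alpha+1)<\theta$. So the product has true cofinality
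$\cf(\theta)$.

On the other hand, by (d), $u_\theta(\alpha)$ is a successor cardinal of $K$
lying strictly between $\tau_\alpha$ and $\tau_\alpha^+$. By weak covering its
cofinality is $\tau_\alpha$. Hence $\prod_{\alpha\in T}\tau_\alpha$ has true
cofinality $\cf(\theta_1)$, and also true cofinality $\cf(\theta_2)$. This
contradiction proves Theorem~\ref{lower}.\qed

\subsection{The equiconsistency}

We now prove the theorem stated in the abstract. If
$o(\gk)=\gk^{+\gw_1+2}+1$ in $K$, apply Theorem~\ref{force} in $K$ with
$\rho_i=\gk^{+i}$ and $\gl=\gk^{+\gw_1+2}$. All cardinals in $[\gk,\gl]$ are
preserved, and clause (3) applies. This gives statement (2).

Conversely, assume statement (2). We may assume that there is no sharp for a
strong cardinal. Let $\gl=\gk^{+\gw_1+2}$, and let $\gl_0\le\gl$ be the value of
the same expression in $K$. If $\gl$ is suitable then $o(\gk)>\gl_0$ by
Theorem~\ref{lower}.

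Otherwise $\gl$ is the successor in $K$ of a cardinal $\tau$ of $K$-cofinality
at most $\gk$. Then $\tau$ is a limit cardinal of $K$ above $\gk^{+\gw_1+1}$, so
$\tau>\gl_0$. What the proof of clause (2) in \cite{GM} establishes is
$(o(\gk)^\gk)^K\ge\gl$; see Corollary~3.12 there and the remarks before it.
Hence $o(\gk)\ge\tau>\gl_0$. In either case, statement (1) holds in $K$ or in an
ultrapower of $K$.\qed

\section{Open Problems}

For $\gl>\gk^{+\gw}$, only one step is left between the lower bound of
\cite{GM} and Corollary~\ref{sharp}.

\begin{quest}
Is $o(\gk)=\gl$ enough for the conclusion of Corollary~\ref{sharp}? Can the
second alternative of Theorem~\ref{lower} be removed?
\end{quest}

Our forcing is known to preserve all cardinals between $\gk$ and $\gl$ only when
$\gl=\nu^{++}$ and $\cf(\nu)=\gw_1$. For other $\gl$ it shows that the bound on
$o(\gk)$ cannot be raised beyond $\gl+1$, but it does not determine the strength
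of a prescribed gap. The simplest case is the following.

\begin{quest}
What is the consistency strength of a strong limit cardinal $\gk$ of cofinality
$\gw_1$ with $2^\gk=\gk^{+\gw+2}$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{Cu} J. Cummings, A model in which GCH holds at successors but fails at
limits, \emph{Trans. Amer. Math. Soc.} 329 (1992).
\bibitem{Ghid} M. Gitik, On hidden extenders, \emph{Arch. Math. Logic} 35
(1996).
\bibitem{Gblow} M. Gitik, Blowing up the power of a singular cardinal,
\emph{Ann. Pure Appl. Logic} 80 (1996).
\bibitem{Ggap} M. Gitik, On gaps under GCH type assumptions,
arXiv:math/9908118.
\bibitem{Gunc} M. Gitik, Blowing up the power of a singular cardinal of
uncountable cofinality, \emph{J. Symbolic Logic} 84 (2019).
\bibitem{GMa} M. Gitik and M. Magidor, The singular cardinal hypothesis
revisited, in \emph{Set Theory of the Continuum}, Springer, 1992.
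\bibitem{GM} M. Gitik and W. J. Mitchell, Indiscernible sequences for extenders,
and the singular cardinal hypothesis, \emph{Ann. Pure Appl. Logic} 82 (1996).
Numbering as in arXiv:math/9507214.
\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{Me1} C. Merimovich, Prikry on extenders, revisited, \emph{Israel J.
Math.} 160 (2007).
\bibitem{Me2} C. Merimovich, Extender-based Magidor--Radin forcing,
\emph{Israel J. Math.} 182 (2011).
\bibitem{Mi} W. J. Mitchell, The sharp for the Chang model is small,
\emph{Arch. Math. Logic} 56 (2017); arXiv:1705.00208.
\bibitem{MS} W. J. Mitchell and E. Schimmerling, Weak covering without countable
closure, \emph{Math. Res. Lett.} 2 (1995).
\bibitem{Se} M. Segal, Master's thesis, The Hebrew University of Jerusalem.
\end{thebibliography}

\end{document}
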